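\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem*{Thm*cpt}{Theorem \ref{standard}}
\newtheorem*{Rmk*}{Remark}

\begin{document}
\title[Shi-type estimates via the index form]
{Shi-type estimates of the Ricci flow via the index form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and direct proof of C.-W. Chen's theorem that local bounds of Ricci
curvature and injectivity radius along the Ricci flow control the curvature operator and
the derivative of Ricci curvature. Besides Shi's local estimate, the only tool is the
Cauchy--Schwarz inequality for the index form of a single geodesic. We use neither harmonic
coordinates nor a blow-up limit. The proof also shows that, on a parabolic cylinder, lower
bounds of Ricci curvature and conjugate radius are already enough.
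\end{abstract}

\maketitle

\section{Introduction}

A family of Riemannian metrics $g(t)$ on a manifold $M^n$ is a Ricci flow if it solves
R. Hamilton's equation \cite{Hamilton82}
$$\frac{\partial}{\partial t}g=-2Ric.$$
A basic feature of this equation, established by W.-X. Shi \cite{Shi89}, is that a bound of
$|Rm|$ on a parabolic cylinder yields interior bounds of all derivatives of $Rm$.

Several works ask how much of this survives when only the Ricci curvature is bounded.
N. \v{S}e\v{s}um \cite{Sesum05} showed that a closed flow cannot become singular in finite
time while $|Ric|$ stays bounded. B. Kotschwar, O. Munteanu and J. Wang \cite{KMW16}
estimated $|Rm|$ locally in terms of $|Ric|$ and the initial curvature operator. X. Dai,
G. Wei and R. Ye \cite{DaiWeiYe96} obtained a short-time estimate on closed manifolds from
the initial bounds of $|Ric|$ and conjugate radius. In \cite{Chen20}, C.-W. Chen proved the
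following estimate, which is local and involves no initial bound of $Rm$.

\begin{Thm}[Standard version, {\cite[Theorem 1]{Chen20}}]\label{standard}
Given $n\in\mathbb N$ and $\delta,\eta>0$, there are $\alpha,C,\rho>0$ with the following
property. Let $K>0$ and $T\geq\eta/K$, and let $(M^n,g(t))_{t\in[0,T]}$ be a smooth Ricci
flow which satisfies, at each time $t$,
$$|Ric|\leq K\ \ \mbox{ and }\ \ inj\geq\delta K^{-\frac12}\ \ \mbox{ on }B_{4\sqrt T}(x_0,t).$$
Then, at each time $t\in(0,T]$,
\begin{align*}
|\nabla Ric|&\leq\alpha\,(KT/t)^{\frac32}&&\mbox{on }B_{2\sqrt T}(x_0,t),\\
|Rm|&\leq C\,KT/t&&\mbox{on }B_{\rho\sqrt{t/(KT)}}(x_0,t).
\end{align*}
\end{Thm}

Chen also allowed the injectivity radius to degenerate at a prescribed rate.

\begin{Thm}[Strong version, {\cite[Theorem 2]{Chen20}}]\label{strong}
Given $m,n\in\mathbb N$ and $\delta,\eta>0$, there are $\alpha,C,\rho>0$ with the following
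property. Let $K>0$ and $T\geq\eta/K$, and let $h$ be a function on $(0,T]$ such that
$0<h(t)\leq t$ and $h(s)\geq h(t)/m$ whenever $t/2\leq s\leq t$. Let
$(M^n,g(t))_{t\in[0,T]}$ be a smooth Ricci flow which satisfies, at each time $t>0$,
$$|Ric|\leq K\ \ \mbox{ and }\ \ inj\geq\delta\min\{K^{-\frac12},h(t)^{\frac12}\}
\ \ \mbox{ on }B_{4\sqrt T}(x_0,t).$$
Then, at each time $t\in(0,T]$,
\begin{align*}
|\nabla Ric|&\leq\alpha\,(KT/h(t))^{\frac32}&&\mbox{on }B_{2\sqrt T}(x_0,t),\\
|Rm|&\leq C\,KT/h(t)&&\mbox{on }B_{\rho\sqrt{h(t)/(KT)}}(x_0,t).
\end{align*}
\end{Thm}

The original proof is a blow-up argument built on M. Anderson's harmonic radius estimate
\cite{Anderson90}. The aim of this article is to prove both theorems directly. They will
be deduced from the next statement, in which $conj$ denotes the conjugate radius.

\begin{Thm}[Scale-invariant version]\label{local}
Let $(M^n,g(t))_{t\in[t_0-r^2,t_0]}$ be a smooth Ricci flow such that $B:=B_r(p,t_0)$ has
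compact closure. If
$$Ric\geq-r^{-2}g\ \ \mbox{ and }\ \ conj\geq r\ \ \mbox{ on }B\times[t_0-r^2,t_0],$$
then $|\nabla^lRm|(p,t_0)\leq C_{n,l}\,r^{-2-l}$ for every $l\geq0$.
\end{Thm}

The idea is as follows. Along a geodesic without conjugate points, the index forms in the
$n-1$ normal directions are nonnegative, and their sum involves only the Ricci curvature.
So a lower Ricci bound controls each of them. If we pair a long test function with a short
one, the Cauchy--Schwarz inequality bounds the average of a sectional curvature over a
length $\ell$ by $C\ell^{-3/2}$. At the curvature scale $\ell\sim|Rm|^{-1/2}$, Shi's
estimate lets us replace the average by a pointwise value. Hence $|Rm|\leq C|Rm|^{3/4}$,
and the curvature is bounded.

Section 2 makes this precise and Section 3 localizes it. These two sections contain the
whole proof. In Section 4 we compare it with other approaches and describe the origin of
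its ingredients. Two applications are given in Section 5.

\section{Global estimate of $Rm$}

We assume $n\geq2$, and we do not require the metrics to be complete. We write $B_r(x,t)$
and $\bar B_r(x,t)$ for the open and closed balls of $g(t)$. As usual, $inj(x)$
(resp.\ $conj(x)$) is the supremum of the radii of those balls about $0\in T_xM$ on which
$\exp_x$ is defined and is an embedding (resp.\ an immersion). Thus $conj\geq inj$.
If $conj(x)>r$, then by the Hopf--Rinow argument $\bar B_r(x)$ is compact, and each of its
points is joined to $x$ by a minimizing geodesic.

The only analytic result we quote is Shi's local estimate
(\cite{Shi89}, cf.\ \cite[Section 13]{Hamilton95}).

\begin{Prop}[Shi]\label{Shi}
There are constants $A_l=A_l(n)\geq1$ such that, if $B_\sigma(y,t)$ has compact closure and
a Ricci flow satisfies $|Rm|\leq\sigma^{-2}$ on $B_\sigma(y,t)\times[t-\sigma^2,t]$, then
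$|\nabla^lRm|(y,t)\leq A_l\,\sigma^{-2-l}$.
\end{Prop}

This is often stated with a ball of the initial metric. The two forms are equivalent,
because the metrics on such a cylinder agree up to a factor depending only on $n$.

Our first lemma concerns a single Riemannian metric.

\begin{Lma}[Interpolation lemma]\label{interpolation}
There is $c_n\geq1$ such that, if $(M^n,g)$ satisfies
\begin{equation}\label{hyp}
Ric\geq-L^{-2}g\ \ \mbox{ and }\ \ conj>2L\ \ \mbox{ on }\bar B_L(x),
\end{equation}
then for every $\ell\in(0,L]$,
$$|Rm|(x)\leq c_n\Big(L^{-\frac12}\ell^{-\frac32}+\ell\sup_{B_\ell(x)}|\nabla Rm|\Big).$$
\end{Lma}

\begin{proof}
Given a $2$-plane in $T_xM$, choose a unit speed geodesic $\gamma:[-L,L]\to M$ with
$\gamma(0)=x$ and a parallel orthonormal frame $\gamma',e_1,\dots,e_{n-1}$ along it, so that
$\gamma'(0)$ and $e_1(0)$ span the plane. Let $\kappa_i(s)$ be the sectional curvature of
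$\gamma'(s)\wedge e_i(s)$. For piecewise smooth functions $u,v$ vanishing at $\pm L$, the
index form of the fields $ue_i$ and $ve_i$ is
$$I_i(u,v)=\int_{-L}^{L}(u'v'-\kappa_iuv)\,ds.$$
No point of $\gamma$ is conjugate to $\gamma(-L)$, so every $I_i$ is nonnegative definite
(cf.\ \cite[Chapter 1]{CheegerEbin75}). For $0<a\leq L$, let $u_a(s)=\max\{0,1-|s|/a\}$.
Since $\sum_i\kappa_i=Ric(\gamma',\gamma')\geq-L^{-2}$, we have
$$0\leq I_1(u_a,u_a)\leq\sum_{i=1}^{n-1}I_i(u_a,u_a)
\leq\frac{2(n-1)}{a}+\frac{2a}{3L^2}\leq\frac{2n}{a}.$$
The Cauchy--Schwarz inequality for $I_1$ gives $|I_1(u_L,u_\ell)|\leq2n/\sqrt{L\ell}$.
Moreover, $\int u_L'u_\ell'=2/L\leq2/\sqrt{L\ell}$. Hence
$$\left|\int_{-\ell}^{\ell}\kappa_1\,u_Lu_\ell\,ds\right|\leq\frac{2(n+1)}{\sqrt{L\ell}}.$$
The weight $u_Lu_\ell$ is nonnegative and its integral is at least
$\int u_\ell^2=2\ell/3$. By the mean value theorem,
$|\kappa_1|\leq3(n+1)L^{-1/2}\ell^{-3/2}$ at some point of $(-\ell,\ell)$. As the frame is
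parallel, $|\kappa_1'|\leq|\nabla Rm|$, and therefore
$$|\kappa_1(0)|\leq3(n+1)L^{-\frac12}\ell^{-\frac32}+\ell\sup_{B_\ell(x)}|\nabla Rm|.$$
The plane was arbitrary, and $|Rm|$ is at most a dimensional multiple of the largest
absolute value of a sectional curvature. This proves the lemma.
\end{proof}

Along the Ricci flow, the last term can be absorbed at any point where the curvature is
almost maximal.

\begin{Lma}[Absorption lemma]\label{absorption}
There is $\Lambda=\Lambda(n)\geq1$ with the following property. Suppose that a Ricci flow
satisfies \eqref{hyp} at time $t$, and that
$$|Rm|\leq4Q\ \mbox{ on }\bar B_L(x,t)\times[t-L^2,t],\ \ \mbox{ where }Q:=|Rm|(x,t).$$
Then $QL^2\leq\Lambda$.
\end{Lma}

\begin{proof}
We may assume $QL^2\geq1$, so that $\sigma:=(4Q)^{-1/2}\leq L/2$. Proposition \ref{Shi}
then applies at every $y\in B_\sigma(x,t)$ and gives $|\nabla Rm|(y,t)\leq A_1\sigma^{-3}$.
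Use Lemma \ref{interpolation} with $\ell=\epsilon\sigma$, where $\epsilon:=(8c_nA_1)^{-1}$:
$$\tfrac14\sigma^{-2}=Q\leq c_nL^{-\frac12}(\epsilon\sigma)^{-\frac32}+\tfrac18\sigma^{-2}.$$
Thus $(L/\sigma)^{1/2}\leq8c_n\epsilon^{-3/2}$, and
$QL^2\leq(L/\sigma)^2\leq(8c_n)^4\epsilon^{-6}=:\Lambda$.
\end{proof}

On a closed manifold this already gives the curvature bound. We record this case as a
model for the next section, although it is not needed there.

\begin{Thm*cpt}[Compact version]
A closed Ricci flow $(M^n,g(t))_{t\in[0,T]}$ with $Ric\geq-Kg$ and
$conj\geq\delta K^{-1/2}$ satisfies $|Rm|\leq C(n,\delta)\max\{K,t^{-1}\}$.
\end{Thm*cpt}

\begin{proof}
Put $\tau(t)=\min\{t,K^{-1}\}$, and let $(x,t)$ with $t>0$ be a maximum point of
$\tau|Rm|$. Take $L=c\sqrt{\tau(t)}$ with $c=\min\{\frac12,\frac\delta3\}$. Then \eqref{hyp}
holds and $\tau\geq\frac34\tau(t)$ on $[t-L^2,t]$. So Lemma \ref{absorption} applies, and
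$\max\tau|Rm|\leq\Lambda c^{-2}$.
\end{proof}

\section{Local estimate of $Rm$}

To localize the argument, we only have to choose a weight which also vanishes at the
spatial boundary.

\begin{proof}[Proof of Theorem \ref{local}]
After rescaling and translating time, we may assume $r=1$ and $t_0=0$. Let $d$ be the
distance of $g(0)$. Since $\frac{\partial}{\partial t}g\leq2g$, we have
\begin{equation}\label{compare}
g(0)\leq e^2g(t)\leq9g(t)\ \ \mbox{ on }B\times[-1,0].
\end{equation}
Define $w(y,s)=\max\{0,\,1-d(p,y)-|s|\}$. Let $(x,t)$ be a maximum point of $w^2|Rm|$ on the
compact set $\bar B\times[-1,0]$. We may choose it with $w(x,t)>0$. Put
$$L:=\tfrac18w(x,t)\leq\tfrac18\ \ \mbox{ and }\ \ Q:=|Rm|(x,t).$$

By \eqref{compare}, a $g(t)$-geodesic from $x$ of length at most $L$ has $g(0)$-length at
most $3L$ as long as it stays in $B$. Since $d(p,x)\leq1-8L$, it never leaves $B$. Therefore
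the cylinder $\bar B_L(x,t)\times[t-L^2,t]$ lies in $B\times[-1,0]$, and on it
$$w\geq8L-3L-L^2\geq\tfrac12w(x,t).$$
By maximality, $|Rm|\leq4Q$ on this cylinder. Condition \eqref{hyp} holds at time $t$
because $L\leq\frac18$. So Lemma \ref{absorption} gives
$$\max w^2|Rm|=64QL^2\leq64\Lambda.$$
In particular, $|Rm|\leq256\Lambda$ on $B_{1/4}(p,0)\times[-\frac14,0]$, where
$w\geq\frac12$. The theorem follows from Proposition \ref{Shi} at $(p,0)$ with
$\sigma=(256\Lambda)^{-1/2}$.
\end{proof}

It remains to fit a cylinder into the moving balls of Theorems \ref{standard}
and \ref{strong}.

\begin{proof}[Proof of Theorem \ref{strong}]
Fix $t\in(0,T]$ and $x\in B_{2\sqrt T}(x_0,t)$, and set
$$r:=c\,\min\{K^{-\frac12},h(t)^{\frac12}\},\ \ \mbox{ where }
c:=\tfrac12\min\{1,\delta m^{-\frac12}\}.$$
Then $Kr^2\leq\frac14$ and $r^2\leq\frac t4\leq\frac T4$.

Any $y\in B_r(x,t)$ is joined to $x_0$ by a curve whose $g(s)$-length $\lambda(s)$ satisfies
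$\lambda(t)<3\sqrt T$. While $\lambda(s)<4\sqrt T$, the curve lies in $B_{4\sqrt T}(x_0,s)$,
and so $|\lambda'(s)|\leq K\lambda(s)$. Since $3e^{Kr^2}\leq3e^{1/4}<4$, the length cannot
reach $4\sqrt T$ as $s$ decreases from $t$ to $t-r^2$. Hence
$B_r(x,t)\subset B_{4\sqrt T}(x_0,s)$ for all $s\in[t-r^2,t]$.

For these $s$ we also have $h(s)\geq h(t)/m$. The assumptions therefore give
$Ric\geq-r^{-2}g$ and $conj\geq inj\geq2r$ on $B_r(x,t)\times[t-r^2,t]$. In particular,
$\bar B_r(x,t)$ is compact. By Theorem \ref{local},
\begin{equation}\label{sharp}
|\nabla^lRm|\leq C_{n,l}\,c^{-2-l}\max\{K,h(t)^{-1}\}^{1+\frac l2}
\ \ \mbox{ on }B_{2\sqrt T}(x_0,t).
\end{equation}
Finally, $h(t)\leq T$ and $KT\geq\eta$ imply
$$\max\{K,h(t)^{-1}\}\leq\max\{1,\eta^{-1}\}\,\frac{KT}{h(t)}
\ \ \mbox{ and }\ \ 2\sqrt\eta\,\sqrt{\frac{h(t)}{KT}}\leq2\sqrt T.$$
Since $|\nabla Ric|\leq\sqrt n\,|\nabla Rm|$, the cases $l=1$ and $l=0$ of \eqref{sharp}
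prove the theorem, with $\rho=2\sqrt\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{standard}]
Apply Theorem \ref{strong} with $h(t)=t$ and $m=2$.
\end{proof}

\begin{Rmk*}
The estimate \eqref{sharp} is stronger than required. It bounds $Rm$ and all its
derivatives on the whole of $B_{2\sqrt T}(x_0,t)$, and it needs no relation between $K$ and
$T$. Its proof at time $t$ uses $h$ only on $[\frac34t,t]$. So if $h$ is given only on
$(0,T)$, as in \cite{Chen20}, the conclusions hold for all $t<T$, and also at $t=T$ when
$h$ extends continuously to a positive value there.
\end{Rmk*}

\section{A variational alternative to the blow-up argument}

Chen's proof picks points of large $|\nabla Ric|$ by an iteration and rescales around them.
It then uses Anderson's harmonic coordinates, Schauder estimates and Shi's estimate to
extract a smooth limit, which gives a contradiction. A second application of elliptic
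regularity bounds $Rm$.

One could shorten that argument by rescaling at points of large $|Rm|$ instead, in the
manner of \cite{Anderson90,Sesum05}. The limit is then non-flat, is Ricci flat and has
infinite injectivity radius, which contradicts the splitting theorem of J. Cheeger and
D. Gromoll \cite{CheegerGromoll71}. This route still needs point-picking and Shi's estimate.
In addition, it needs a compactness theorem, the passage of the injectivity radius to the
limit, and a rigidity theorem. Lemma \ref{interpolation} replaces these three steps, and it
makes all constants explicit in terms of those of Shi. For complete flows there are also
routes through Moser's iteration \cite{DaiWeiYe96,KMW16} and through pseudolocality
(cf.\ \cite[Corollary 5.4]{HuangPeng26}), both of which need considerably more analysis.

The ingredients of our proof are classical. Summing the index form over a parallel frame
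is the argument of S. B. Myers \cite{Myers41}. That the absence of conjugate points lets a
trace control the full curvature goes back to E. Hopf \cite{Hopf48} and L. W. Green
\cite{Green58}. The closest quantitative results known to us are those of R. Brocks
\cite{Brocks94} and of Dai and Wei \cite{DaiWei95}. They used the Riccati equation to estimate
distance functions and Jacobi fields under lower bounds of Ricci curvature and conjugate
radius. Maximizing a weighted curvature is a standard device in $\epsilon$-regularity
theorems (cf.\ \cite{ChoiSchoen85}). Our contribution is the two-scale inequality of
Lemma \ref{interpolation}, which we have not seen elsewhere, and its use in
Lemma \ref{absorption}.

\section{Applications}

\subsection{Ricci solitons}
For gradient solitons, the curvature bound of \cite[Theorem 3]{Chen20} holds without an
upper bound of Ricci curvature, and collapsing is allowed.

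\begin{Cor}
Let $(M^n,g,f)$ be complete with $Ric+Hess(f)=\lambda g$, where
$\lambda\in\{0,\pm\frac12\}$. If $Ric\geq-Kg$ and $conj\geq I$ for some $K,I>0$, then
$|\nabla^lRm|\leq C(n,l,K,I)$ for every $l\geq0$.
\end{Cor}

\begin{proof}
By a theorem of Z.-H. Zhang \cite{Zhang09}, the vector field $\nabla f$ of a complete
gradient soliton is complete. So there is a Ricci flow $g(t)=(1-2\lambda t)\varphi_t^*g$ on
$[-\frac12,0]$, where the $\varphi_t$ are diffeomorphisms and $g(0)=g$. It satisfies
$Ric\geq-2Kg(t)$ and $conj\geq I/2$. Apply Theorem \ref{local} with
$r=\min\{\frac12,(2K)^{-1/2},I/2\}$.
\end{proof}

\subsection{Curvature taming}
The next statement complements \cite[Theorem 4]{Chen20}. It does not assume that the time
slices have bounded curvature.

\begin{Cor}
If a complete Ricci flow $(M^n,g(t))_{t\in(0,T]}$ satisfies $Ric\geq-\frac atg$ and
$conj\geq\sqrt{t/a}$ for some $a\geq1$, then $|\nabla^lRm|\leq C(n,l)\,(a/t)^{1+l/2}$ for
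every $l\geq0$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{local} with $t_0=t$ and $r^2=t/(2a)$.
\end{proof}

\end{document}
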